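\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The six-vertex model in the ferroelectric phase]
{The six-vertex model with domain wall boundary conditions.
A short proof of the ferroelectric asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleher and Liechty showed that the domain wall partition function of the
ferroelectric six-vertex model satisfies
$Z_n=CG^nF^{n^2}[1+O(e^{-n^{1-\ep}})]$. We give a short proof, which finds
$C$, $G$ and $F$ at once and bounds the error for every $n$ with the optimal
exponential rate. It also corrects the published constant: $C$ equals
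$\prod_{m\ge1}(1-e^{-4\ga m})$, not $1-e^{-4\ga}$. After a change of basis in
Izergin's determinant, the proof consists of one eigenvalue inequality and one
telescoping sum.
\end{abstract}

\maketitle

\section{Introduction and formulation of the main result}

\subsection{Definition of the model}
Take the $n\times n$ square grid together with its $4n$ external edges. A
configuration of the six-vertex model is an orientation of the edges in which
every vertex has exactly two incoming arrows. Under {\it domain wall boundary
conditions}, the external vertical arrows enter the square and the external
horizontal arrows leave it.

A vertex has weight $a$ if its arrows all point up or right, or all point down
or left. It has weight $b$ if they all point up or left, or all point down or
right. The other two vertex types have weight $c$. The partition function $Z_n$
is the sum, over all configurations, of the product of the $n^2$ vertex weights.

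The {\it ferroelectric phase} is the region $|a-b|>c$. A reflection of the
square exchanges $a$ and $b$, so it is enough to treat $b>a+c$. Up to a common
factor, the weights are then
\begin{equation}\label{weights}
a=\sinh(t-\ga),\qquad b=\sinh(t+\ga),\qquad c=\sinh 2\ga,\qquad 0<\ga<t.
\end{equation}

\subsection{Exact solution for a finite $n$}
The domain wall model goes back to Korepin \cite{Kor}. The only result about it
that we use is the formula of Izergin \cite{Ize}, \cite{ICK}, which is also the
starting point of \cite{BL1}: for the weights \eqref{weights} and all $n\ge1$,
\begin{equation}\label{izergin}
Z_n=\frac{(ab)^{n^2}}{\prod_{k=0}^{n-1}(k!)^2}\,
\det\left(\phi^{(j+k)}(t)\right)_{j,k=0}^{n-1},\qquad
\phi(t)=\frac{\sinh 2\ga}{\sinh(t-\ga)\sinh(t+\ga)}\,.
\end{equation}

\subsection{Main result: Asymptotics of the partition function}
Korepin and Zinn-Justin \cite{KZ}, \cite{ZJ} derived the free energy from
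\eqref{izergin}. The full asymptotics is the main theorem of Bleher and Liechty
\cite[Theorem 1.2]{BL1}. We prove it in the following stronger form, with a
corrected constant factor.

\begin{theo}\label{main}
Let $0<\ga<t$, and put
\begin{equation}\label{constants}
F=\sinh(t+\ga),\quad G=e^{\ga-t},\quad
C=\prod_{m=1}^\infty\left(1-e^{-4\ga m}\right),\quad \rho=\frac{a+c}{b}<1.
\end{equation}
Then for every $n\ge1$,
\begin{equation}\label{bound}
0\le\frac{Z_n}{G^nF^{n^2}}-C\le\frac{\rho^{2n}}{e^{4\ga}-1}\,.
\end{equation}
In particular, for any $\ep>0$,
\begin{equation}\label{asym}
Z_n=CG^nF^{n^2}\left[1+O\left(e^{-n^{1-\ep}}\right)\right],\qquad n\to\infty,
\end{equation}
uniformly on compact subsets of $\{(t,\ga):0<\ga<t\}$.
\end{theo}

In \cite{BL1}, formula \eqref{asym} is stated with $C=1-e^{-4\ga}$, the first
factor of the product in \eqref{constants}. With that value the statement is
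false. We confirm this in Section \ref{remarks} by an example that does not rely
on Theorem \ref{main}, and we locate the faulty estimate. The rest of the
statement in \cite{BL1} is correct and is contained in Theorem \ref{main}.

\subsection{Earlier work}
The proof in \cite{BL1}, see also \cite[Chapter 8]{BL2}, has three stages. The
norms of a non-classical family of orthogonal polynomials are compared with
those of the Meixner polynomials. The Toda equation then gives the dependence
of $C$ on $t$. Finally, a second round of estimates treats the limit
$t\to\infty$. The same scheme is followed for partial domain walls in \cite{BL3}
and for half-turn symmetry in \cite{BL4}. We know of no other proof, and of no
earlier correction of the constant.

Our algebraic first step is known. Zinn-Justin \cite{ZJ} wrote $\phi$ as a
discrete Laplace transform. Colomo and Pronko \cite{CP}, following Slavnov
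\cite{Sla}, reduced \eqref{izergin} to the form $\det(I-A_n)$ by means of
classical orthogonal polynomials, which in this phase are those of Meixner.
Proposition \ref{determinant} below is their representation. We rederive it from
the classical discrete Laguerre functions, see \cite{Got}, \cite{Sch}, so that
no facts about orthogonal polynomials need to be quoted. The product $C$ has
also appeared in a related problem: its square is the long time limit of the
return probability of a domain wall in the XXZ chain with anisotropy
$\cosh2\ga$, see \cite{MC} and \cite[Section 2.2]{Ste}.

What we add is an argument that replaces all three stages of \cite{BL1}. The
$m$-th eigenvalue of $A_n$ is at most $e^{-4\ga m}$, while the trace of $A_n$
differs from $\sum_{m\ge1}e^{-4\ga m}$ by an exponentially small amount. Hence
all of these eigenvalue bounds are nearly equalities, and $\det(I-A_n)$ is close
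to $C$.

The paper is arranged as follows. Section \ref{laguerre} introduces $A_n$, and
Section \ref{evaluation} proves Theorem \ref{main}. Section \ref{remarks}, which
is not needed for the proof, compares the result with \cite{BL1}.

\section{Discrete Laguerre functions}\label{laguerre}

Put $r=e^{-2\ga}$, so that $0<r<1$ and $0<G<1$. Note that $1-G^2=2aG$. Define
\begin{equation}\label{fk}
B(z)=\frac{z-G}{1-Gz}\,,\qquad
f_k(z)=\frac{z\sqrt{1-G^2}}{1-Gz}\,B(z)^k,\qquad k\ge0.
\end{equation}
These functions are analytic for $|z|<1/G$, and expanding the squares gives
\begin{equation}\label{modulus}
1-|B(z)|^2=\frac{(1-G^2)(1-|z|^2)}{|1-Gz|^2}\,.
\end{equation}
We have
\[
B(z)=\frac{2a}{1-Gz}-\frac1G\,,\qquad
\frac{z}{(1-Gz)^{m+1}}=\sum_{l=1}^\infty\binom{l+m-1}{m}G^{l-1}z^l.
\]
By the binomial theorem, therefore,
\begin{equation}\label{taylor}
f_k(z)=\sum_{l=1}^\infty p_k(l)\,G^lz^l,
\end{equation}
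where $p_k$ is a real polynomial of degree $k$ with leading coefficient
\begin{equation}\label{kappa}
\kappa_k=\frac{\sqrt{1-G^2}}{G}\,\frac{(2a)^k}{k!}\,,\qquad\text{so that}\qquad
\kappa_k^2=\frac{(2a)^{2k+1}}{G\,(k!)^2}\,.
\end{equation}
By \eqref{modulus}, $|B|=1$ on the unit circle. So for $k\ge j$, Parseval's
identity and Poisson's formula give
\begin{equation}\label{orth}
\sum_{l=1}^\infty p_j(l)p_k(l)G^{2l}
=\frac1{2\pi}\int_0^{2\pi}\frac{1-G^2}{|1-Ge^{i\theta}|^2}\,
B(e^{i\theta})^{k-j}\,d\theta=B(G)^{k-j}=\de_{jk}.
\end{equation}
Introduce the real symmetric matrix
\begin{equation}\label{A}
A_n=\left(\sum_{l=1}^\infty p_j(l)p_k(l)\,G^{2l}r^{2l}\right)_{j,k=0}^{n-1}.
\end{equation}

\begin{prop}\label{determinant}
For every $n\ge1$, $Z_n=G^nF^{n^2}\det(I-A_n)$.
\end{prop}

\begin{proof}
Summing two geometric series, we find
\[
\phi(t)=\coth(t-\ga)-\coth(t+\ga)=2\sum_{l=1}^\infty w(l),\qquad
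w(l)=G^{2l}(1-r^{2l}).
\]
Each derivative in $t$ multiplies $w(l)$ by $-2l$. Hence \eqref{izergin} reads
\[
Z_n=\frac{(2ab)^{n^2}}{\prod_{k=0}^{n-1}(k!)^2}\,H_n,\qquad
H_n=\det\left(\sum_{l=1}^\infty l^{j+k}w(l)\right)_{j,k=0}^{n-1}.
\]
By \eqref{orth}, the entries of $I-A_n$ are $\sum_l p_j(l)p_k(l)w(l)$. The change
of basis from the monomials $l^k$ to the polynomials $p_k(l)$ is triangular, with
diagonal entries $\kappa_k$. Thus, by \eqref{kappa},
\begin{equation}\label{gram}
\det(I-A_n)=H_n\prod_{k=0}^{n-1}\kappa_k^2
=\frac{(2a)^{n^2}H_n}{G^n\prod_{k=0}^{n-1}(k!)^2}=\frac{Z_n}{G^nb^{n^2}}\,.
\end{equation}
Since $b=F$, this is the claim.
\end{proof}

\section{Evaluation of the determinant}\label{evaluation}

Let $\la_1\ge\dots\ge\la_n$ be the eigenvalues of $A_n$, and set $\la_m=0$ for
$m>n$.

\begin{prop}\label{spectrum}
We have $0\le\la_m\le r^{2m}$ for all $m\ge1$, and
\begin{equation}\label{deficit}
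D_n:=\sum_{m=1}^\infty\left(r^{2m}-\la_m\right)
=\frac{r^2}{1-r^2}\,\frac1{2\pi}\int_0^{2\pi}|B(re^{i\theta})|^{2n}\,d\theta.
\end{equation}
\end{prop}

\begin{proof}
The first assertion is the usual min-max argument. For $x\in\R^n$ put
$p=\sum_{k=0}^{n-1}x_kp_k$. By \eqref{orth} and \eqref{A},
\[
|x|^2=\sum_{l=1}^\infty p(l)^2G^{2l},\qquad
\langle A_nx,x\rangle=\sum_{l=1}^\infty p(l)^2G^{2l}r^{2l}\ge0.
\]
In particular $\la_m\ge0$. For $m\le n$, the span of the first $m$ eigenvectors
contains a unit vector $x$ satisfying the $m-1$ linear conditions
$p(1)=\dots=p(m-1)=0$. For this vector,
$\la_m\le\langle A_nx,x\rangle\le r^{2m}$.

Next, \eqref{fk} and \eqref{modulus} show that on the circle $|z|=r$,
\[
|f_k(z)|^2=\frac{r^2}{1-r^2}\left(|B(z)|^{2k}-|B(z)|^{2k+2}\right).
\]
By \eqref{taylor} and Parseval's identity, the mean of $|f_k|^2$ over this
circle is the diagonal entry $(A_n)_{kk}$. The sum over $0\le k<n$ telescopes:
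\[
\tr A_n=\frac{r^2}{1-r^2}
\left(1-\frac1{2\pi}\int_0^{2\pi}|B(re^{i\theta})|^{2n}\,d\theta\right).
\]
Subtracting this from $\sum_{m\ge1}r^{2m}=r^2/(1-r^2)$ gives \eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $0\le v_m\le u_m\le1$, then $0\le\prod u_m-\prod v_m\le\sum(u_m-v_m)$, as one
sees by replacing one factor at a time. With $u_m=1-\la_m$ and $v_m=1-r^{2m}$,
Proposition \ref{spectrum} gives
\begin{equation}\label{sandwich}
0\le\det(I-A_n)-C\le D_n.
\end{equation}
By \eqref{modulus}, the maximum of $|B|$ on the circle $|z|=r$ is less than $1$
and is attained at $z=-r$. It equals
\[
\frac{G+r}{1+Gr}=\frac{\cosh\frac{t-3\ga}2}{\cosh\frac{t+\ga}2}
=\frac{\sinh(t-\ga)+\sinh2\ga}{\sinh(t+\ga)}=\rho.
\]
Hence $D_n\le\rho^{2n}/(e^{4\ga}-1)$, and \eqref{bound} follows from
\eqref{sandwich} and Proposition \ref{determinant}. On a compact subset of
$\{0<\ga<t\}$, the quantities $C$, $\ga$ and $1-\rho$ are bounded below by
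positive constants. Therefore \eqref{bound} implies \eqref{asym} with the stated
uniformity.
\end{proof}

\section{Remarks on the error term and the constant factor}\label{remarks}

Write $R_n=Z_n/(G^nF^{n^2})$ for $n\ge1$, and $R_0=1$.

\subsection{Order of the error term}
Proposition \ref{spectrum} also gives a lower bound:
\[
\frac{R_n}{C}=\prod_{m=1}^\infty\left(1+\frac{r^{2m}-\la_m}{1-r^{2m}}\right)
\ge1+D_n.
\]
Thus $CD_n\le R_n-C\le D_n$. By \eqref{modulus}, the function
$|B(re^{i\theta})|$ has a single, nondegenerate maximum at $\theta=\pi$.
Laplace's method applied to \eqref{deficit} shows that, for fixed $t$ and $\ga$,
the difference $R_n-C$ has exact order $n^{-1/2}\rho^{2n}$. So the number $\rho$
in \eqref{bound} cannot be lowered.

\subsection{Norms of the orthogonal polynomials}
Let $h_k$ be the minimum of $\sum_{l\ge1}P(l)^2w(l)$ over real monic polynomials
$P$ of degree $k$. This is the squared norm of the $k$-th monic orthogonal
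polynomial for the weight $w$, so $H_n=h_0\cdots h_{n-1}$. By \eqref{gram},
\begin{equation}\label{ratio}
\kappa_k^2h_k=\frac{R_{k+1}}{R_k}\,.
\end{equation}
With $q=G^2$, estimate \eqref{bound} now yields
\[
h_k=\frac{(k!)^2q^{k+1}}{(1-q)^{2k+1}}\left[1+O(\rho^{2k})\right],
\]
uniformly on compact subsets of $\{0<\ga<t\}$. This recovers
\cite[Theorem 1.1]{BL1}, with an exponentially small error.

\subsection{The value of $C$}
The following check is independent of Section \ref{evaluation}. Take
$P=p_k/\kappa_k$ in the definition of $h_k$. Since $w(l)\le G^{2l}$, relation
\eqref{orth} gives $\kappa_k^2h_k\le1$. By \eqref{ratio}, the sequence $R_n$ is
nonincreasing.

Now let $\ga=\frac12\ln2$ and $t=3\ga$, so that $a=c=\frac34$, $b=\frac{15}8$ and
$G=\frac12$. The $2\times2$ grid has two configurations, and
$Z_2=c^2(a^2+b^2)$. Hence
\[
\lim_{n\to\infty}R_n\le R_2=\frac{464}{625}<\frac34=1-e^{-4\ga},
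\]
which rules out $C=1-e^{-4\ga}$.

The error in \cite{BL1} lies in inequality (6.7), in the numbering of the arXiv
version. In our notation it asserts that
\[
|p_k(l)|\le q^{(k-1)/2}k^LL^{L+1},\qquad l\le L=[k^{2/3}+t^{2/3}].
\]
This bound omits the powers of $1-q^{-1}$ in the Meixner polynomial, which are
unbounded as $t\to\infty$. For $k=1$ and $l=2$ the left side equals
$\sqrt{1-q}\,|1-2q|/q\sim e^{2t-2\ga}$, whereas the right side is $e^{o(t)}$. The
inequality is used in \cite{BL1} to conclude that $\kappa_k^2h_k\to1$ as
$t\to\infty$ for each $k\ge1$. This leaves only the factor with $k=0$ in
$C=\prod_{k\ge0}\kappa_k^2h_k$, and so accounts for the published value.

\begin{thebibliography}{99}

\bibitem{BL1} P. Bleher and K. Liechty, Exact solution of the six-vertex model
with domain wall boundary conditions. Ferroelectric phase,
{\it Commun. Math. Phys.} {\bf 286} (2009), 777--801; arXiv:0712.4091.

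\bibitem{BL2} P. Bleher and K. Liechty, {\it Random Matrices and the Six-Vertex
Model}, CRM Monograph Series {\bf 32}, Amer. Math. Soc., 2014.

\bibitem{BL3} P. Bleher and K. Liechty, Six-vertex model with partial domain wall
boundary conditions: ferroelectric phase, arXiv:1407.8483.

\bibitem{BL4} P. Bleher and K. Liechty, Domain wall six-vertex model with
half-turn symmetry, arXiv:1702.01190.

\bibitem{CP} F. Colomo and A. G. Pronko, On the partition function of the
six-vertex model with domain wall boundary conditions,
{\it J. Phys. A} {\bf 37} (2004), 1987--2002; arXiv:math-ph/0309064.

\bibitem{Got} M. J. Gottlieb, Concerning some polynomials orthogonal on a finite
or enumerable set of points, {\it Amer. J. Math.} {\bf 60} (1938), 453--458.

\bibitem{Ize} A. G. Izergin, Partition function of the six-vertex model in a
finite volume, {\it Sov. Phys. Dokl.} {\bf 32} (1987), 878--879.

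\bibitem{ICK} A. G. Izergin, D. A. Coker, and V. E. Korepin, Determinant formula
for the six-vertex model, {\it J. Phys. A} {\bf 25} (1992), 4315--4334.

\bibitem{Kor} V. E. Korepin, Calculation of norms of Bethe wave functions,
{\it Commun. Math. Phys.} {\bf 86} (1982), 391--418.

\bibitem{KZ} V. Korepin and P. Zinn-Justin, Thermodynamic limit of the six-vertex
model with domain wall boundary conditions,
{\it J. Phys. A} {\bf 33} (2000), 7053--7066.

\bibitem{MC} J. Mossel and J.-S. Caux, Relaxation dynamics in the gapped XXZ
spin-1/2 chain, {\it New J. Phys.} {\bf 12} (2010), 055028.

\bibitem{Sch} F. Schipp, Discrete Laguerre functions and equilibrium conditions,
{\it Acta Math. Acad. Paedagog. Nyh\'azi.} {\bf 17} (2001), 117--120.

\bibitem{Sla} N. A. Slavnov, The Fredholm determinant representation for the
partition function of the six-vertex model,
{\it Zap. Nauchn. Sem. POMI} {\bf 269} (2000), 308--321.

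\bibitem{Ste} J.-M. St\'ephan, Return probability after a quench from a domain
wall initial state in the spin-1/2 XXZ chain, arXiv:1707.06625.

\bibitem{ZJ} P. Zinn-Justin, Six-vertex model with domain wall boundary
conditions and one-matrix model, {\it Phys. Rev. E} {\bf 62} (2000), 3411--3418.

\end{thebibliography}

\end{document}
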